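\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Admissibility of Pitman's Estimator]{Sharp Conditions for the Admissibility of Pitman's Estimator in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when Pitman's estimator of a location parameter in $\R^p$, $p\le2$, is admissible under quadratic loss. The classical answers, due to Stein and to James and Stein, are moment conditions and are only sufficient. We study a random walk obtained by reweighting Eaton's Markov chain in a normal model with the same posterior variance. For $p=1$, a distribution of the posterior variance forces admissibility if and only if this walk is recurrent. For $p=2$ the same holds under mild moment conditions. We also settle the role of the logarithmic factor in the James--Stein condition. It can be deleted when there is no ancillary statistic. In general it can be reduced to $\log\log$, but to no smaller power of $\log\log$. As an application, for a sample of size $n\ge2$ from a Student, symmetric stable or similar density with tail index $\alpha$, Pitman's estimator is admissible if and only if $(n-1)\alpha\ge p+2$.
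\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The default prior for a location parameter is Lebesgue measure. Its posterior mean is Pitman's estimator \cite{Pitman}, which has the smallest quadratic risk among translation equivariant estimators. A basic test of this default is whether one can do uniformly better by giving up equivariance. With normal data in one or two dimensions one cannot. With other data the answer depends on the tails, and our aim is to find where it changes. This section describes the problem and the results informally.

Let $p\in\{1,2\}$. We observe $(X,Y)$ with $X=\theta+\eps$. Here $\theta\in\R^p$ is unknown, $Y$ takes values in a Polish space, and the joint law of $(\eps,Y)$ is known. Thus $Y$ is ancillary. A sample $X_1,\dots,X_n$ from $f(x-\theta)$ takes this form when $Y$ consists of the differences $X_i-X_1$ and $X$ is Pitman's estimator. Except where the finiteness of the risk is itself in question, we assume the following.

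\begin{assumption}\label{ass:model}
Given $Y$, the error $\eps$ has a Lebesgue density and mean zero. Also $\E|\eps|^2<\infty$.
\end{assumption}

Then $X$ is Pitman's estimator and its risk is finite. Under the flat prior the posterior covariance matrix and the posterior variance are
\[
\Sigma_Y=\E[\eps\eps^{\top}\mid Y]\qquad\text{and}\qquad \sigma^2=\tr\Sigma_Y .
\]
An estimator is \emph{admissible} if no estimator has risk as small at every $\theta$ and smaller at some $\theta$. Following Shea and Jones \cite{SJ}, we treat many estimation problems at once. Let $\varPhi$ be the class of measurable functions $\varphi$ from $\R^p$ to a Euclidean space such that
\[
|\varphi(\theta)-\varphi(\eta)|^2\le M_\varphi\,(1+|\theta-\eta|^2)\quad\text{for some }M_\varphi<\infty .
\]
Let $\F$ be the family of priors $u(\theta)\,d\theta$ with $u$ bounded away from zero and infinity. We call $\F$ \emph{strongly admissible} if, for every prior in $\F$ and every $\varphi\in\varPhi$, the formal Bayes estimator of $\varphi(\theta)$ is admissible under quadratic loss. This includes the admissibility of $X$.

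Stein \cite{Stein} proved that $X$ is admissible when $p=1$ and $\E\sigma^3<\infty$. James and Stein \cite{JS} proved it when $p=2$ and, for some $\delta>0$,
\begin{equation}\label{eq:JS}
\E\Big[\big\{\E[\,|\eps|^2\log^{1+\delta}(e+|\eps|)\mid Y]\big\}^2\Big]<\infty .
\end{equation}
Brown \cite{Brown66} and Brown and Fox \cite{BF} treated general losses, again under moment conditions. Perng \cite{Perng} showed by example that such conditions cannot simply be dropped when $p=1$, and Fox \cite{Fox} gave an example with two independent, identically distributed observations. Strawderman \cite{Straw} surveys Stein's work on the subject. As far as we know, the boundary between the sufficient conditions and the counterexamples has not been determined in either dimension, and it has not been decided whether the logarithm in \eqref{eq:JS} is needed.

Admissibility has been linked to recurrence by Brown \cite{Brown71} for a normal mean, by Eaton \cite{Eaton92} for general models, and more recently by Takanashi and McAlinn \cite{TM} for predictive densities. Our applications to samples use the idea of Eaton \cite{Eaton01} and of Shea and Jones \cite{SJ} that Eaton's chain should be \emph{reweighted} by the squared increments of the function being estimated. Let $\eps'$ be a conditionally independent copy of $\eps$ given $Y$. For the flat prior, Eaton's chain is the random walk with step
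\[
Z=\eps-\eps' .
\]
If $R$ is the law of $Z$, the reweighted chain is the random walk with step law
\[
S(dz)\propto(1+|z|^2)\,R(dz).
\]
Recurrence of $S$ implies strong admissibility. However, $S$ responds to all large values of $\eps$, and many of them are harmless. To state our main criterion in a similar form, we replace each conditional law of $\eps$ by the spherical normal law with the same total variance $\sigma^2$, and reweight Eaton's chain $R^*$ for that model:
\begin{equation}\label{eq:T}
T(dz)\propto|z|^2\,R^*(dz).
\end{equation}
The walk $T$ depends only on the law of $\sigma$. We show that it governs admissibility in the original model, subject in the plane to a condition involving an iterated logarithm. We also prove a converse, in which a Fourier transience condition produces a dominating estimator.

\begin{example}\label{ex:one}
Let $p=2$ and suppose there is no ancillary statistic. Then $\sigma$ is constant, so $T$ has finite variance and is recurrent. Our results show that $X$ is admissible whenever it has finite risk. For instance, let the error density be of order $|x|^{-4}(\log|x|)^{-3/2}$ at infinity. Then \eqref{eq:JS} fails and $S$ is transient, yet $\F$ is strongly admissible. With an ancillary statistic the conclusion can fail, even if $\sigma$ is constant.
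\end{example}

\begin{example}\label{ex:two}
The mean of two observations from a Student law on the line with $\alpha>2$ degrees of freedom is admissible if and only if $\alpha\ge3$. For a Cauchy sample on the line, Pitman's estimator is admissible if and only if $n\ge4$. For a bivariate Cauchy sample it has finite risk when $n\ge4$, but it is admissible only when $n\ge5$.
\end{example}

We obtain the exact condition on the law of $\sigma$ (Theorem~\ref{thm:law}), a necessary and sufficient condition for each regular model (Theorem~\ref{thm:regular}), the critical power of $\log\log$ in the plane (Theorem~\ref{thm:loglog}), and complete answers for several families of sampling models. We do not obtain a single condition that is necessary and sufficient in every model. Theorem~\ref{thm:loglog} shows that in the plane no condition on $\sigma$ alone could be.

Section~\ref{sec:walks} collects facts about recurrence. Section~\ref{sec:main} states the main results, and Section~\ref{sec:apps} applies them to samples and to regression. The longer proofs are in the appendices. Throughout, $c$ and $C$ are positive constants whose values may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

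\section{Recurrence of random walks}\label{sec:walks}

Let $K$ be a symmetric probability distribution on $\R^p$ with a density, and put
\[
\lambda_K(t)=\int(1-\cos t\cdot z)\,K(dz).
\]
We call $K$ \emph{recurrent} if the random walk with step law $K$ returns to every neighborhood of its starting point with probability one, and \emph{transient} otherwise. Because $K$ has a density, a recurrent walk hits every set of positive Lebesgue measure \cite{Revuz}. It is therefore locally recurrent in the sense of \cite{Eaton92,SJ}.

\begin{theorem}[Chung and Fuchs \cite{CF}]\label{thm:CF}
$K$ is recurrent if and only if $\int_{|t|\le1}dt/\lambda_K(t)=\infty$.
\end{theorem}

Since $\lambda_K$ is continuous and positive away from the origin, only small $t$ matter. Define
\[
H(r)=\E[\sigma^2\min(\sigma^2,r^2)],\qquad r>0 .
\]
The function $H$ is positive and nondecreasing, and $H(r)/r^2$ is nonincreasing.

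\begin{proposition}\label{prop:walks}
\begin{enumerate}
\item[(a)] $\lambda_T(t)\asymp|t|^2H(1/|t|)$, and $T$ is recurrent if and only if
\begin{equation}\label{eq:test}
\int_1^\infty\frac{dr}{r^{p-1}H(r)}=\infty .
\end{equation}
\item[(b)] $S$ is recurrent if $p=1$ and $\Pr(|Z|>s)=O(s^{-3}\log s)$, or if $p=2$ and $\Pr(|Z|>s)=O(s^{-4})$.
\end{enumerate}
\end{proposition}

\begin{proof}
$R^*$ is the law of $\sigma\sqrt{2/p}\,U$, where $U$ is standard normal and independent of $\sigma$. The function $v\mapsto\E[|U|^2(1-\cos v\cdot U)]$ is comparable to $\min(|v|^2,1)$. Hence
\[
\lambda_T(t)\asymp\E[\sigma^2\min(\sigma^2|t|^2,1)]=|t|^2H(1/|t|),
\]
and (a) follows from Theorem~\ref{thm:CF} with $r=1/|t|$. For (b), we have $\lambda_S(t)\le C|t|^2+C\E\min(|t|^2|Z|^4,|Z|^2)$. In both cases this is $O(|t|^p\log(1/|t|))$ as $t\to0$.
\end{proof}

\section{Admissibility via random walks}\label{sec:main}

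We first record a result used in Section~\ref{sec:apps}. It is the main theorem of \cite{SJ}, in its form for bounded perturbations, applied to the flat prior with weight $1+|\theta-\eta|^2$. It extends \cite{Eaton01}.

\begin{theorem}[Shea and Jones \cite{SJ}]\label{thm:SJ}
If $S$ is recurrent, then $\F$ is strongly admissible.
\end{theorem}

The original conclusion is almost admissibility. Under Assumption~\ref{ass:model} this implies admissibility, as noted in Appendix~\ref{app:prelim}.

\subsection{A walk driven by the posterior variance}

In the plane we need a mild additional condition.

\begin{assumption}\label{ass:plane}
Either $Y$ is constant, or else $\E\sigma^{2+\delta}<\infty$ for some $\delta>0$ and
\begin{equation}\label{eq:loglog}
\E[\,|\eps|^2\log\log(e^e+|\eps|)]<\infty .
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that $p=1$, or that $p=2$ and Assumption~\ref{ass:plane} holds. If $T$ is recurrent, then $\F$ is strongly admissible.
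\end{theorem}

The proof is in Appendix~\ref{app:main}. Since $H(r)\le r\E\sigma^3$, the theorem contains Stein's. Since $H(r)\le\E\sigma^4$, it shows that \eqref{eq:JS} can be replaced by $\E\sigma^4<\infty$ together with \eqref{eq:loglog}. When $Y$ is constant, finite variance is enough.

\subsection{The converse}

For $t\in\R^p$ define
\[
b_Y(t)=\E[\eps e^{it\cdot\eps}\mid Y]\qquad\text{and}\qquad\Psi(t)=\E|b_Y(t)|^2 .
\]
We use two elementary bounds. By Jensen's inequality $\Psi(t)\ge|\E\eps e^{it\cdot\eps}|^2$. Since $\E\eps\eps^\top$ is nonsingular, it follows that
\begin{equation}\label{eq:psi2}
\Psi(t)\ge c|t|^2\quad\text{for small }t .
\end{equation}
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
|b_Y(t)-i\Sigma_Yt|\le\tfrac12|t|^2\E[\,|\eps|^3\mid Y].
\end{equation}

\begin{theorem}\label{thm:fourier}
If $\int_{|t|\le r}dt/\Psi(t)<\infty$ for some $r>0$, then some estimator has strictly smaller risk than $X$ at every $\theta$.
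\end{theorem}

The dominating estimator is the limit of an explicit iteration. One consequence is that Theorem~\ref{thm:main} draws the strongest possible conclusion from the law of $\sigma$.

\begin{theorem}\label{thm:law}
Let $\Lambda$ be a distribution on $(0,\infty)$ with a finite second moment, and let $T$ be the corresponding walk.
\begin{enumerate}
\item[(a)] Let $p=1$. Pitman's estimator is admissible in every model with $\sigma\sim\Lambda$ if and only if $T$ is recurrent.
\item[(b)] Let $p=2$, and let $\Lambda$ have a finite moment of some order greater than two. The same equivalence holds within the models that satisfy \eqref{eq:loglog}.
\end{enumerate}
\end{theorem}

For many models the test is also exact individually.

\begin{assumption}\label{ass:regular}
There is a constant $C_0>1$ such that $\E[|\eps|^3\mid Y]\le C_0\sigma^3$ almost surely and, for all large $r$ and all unit vectors $v$,
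\[
\E[\,|\Sigma_Yv|^2;\ \sigma\le r]\ge H(r)/C_0 .
\]
\end{assumption}

\begin{theorem}\label{thm:regular}
Under Assumption~\ref{ass:regular} the following are equivalent: $X$ is admissible; $\F$ is strongly admissible; $T$ is recurrent.
\end{theorem}

These three theorems are proved in Appendix~\ref{app:converse}.

\subsection{The iterated logarithm}

Condition \eqref{eq:loglog} cannot be removed, and the power of $\log\log$ in it cannot be lowered.

\begin{theorem}\label{thm:loglog}
Let $p=2$ and $0<a<1$. There is a model in which $\sigma$ is constant,
\[
\E[\,|\eps|^2\{\log\log(e^e+|\eps|)\}^a]<\infty,
\]
and some estimator has strictly smaller risk than $X$ at every $\theta$.
\end{theorem}

The model and the estimator are given in closed form in Appendix~\ref{app:loglog}.

\section{Samples and regression}\label{sec:apps}

Let $X_i=\theta+e_i$, $1\le i\le n$, where the $e_i$ are independent with density $f$. Then $Z$ is the difference of two conditionally independent copies of $e_1$ given $Y$, and Pitman's estimator has risk $\E|Z|^2/2$. In this description $e_1$ may be replaced by the error of any equivariant estimator. When $n\ge3$, use the coordinatewise median of $X_1,X_2,X_3$. A coordinate of its error is large only if two of the $e_i$ are large, so
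\begin{equation}\label{eq:median}
\Pr(|Z|>s)\le C\Pr(|e_1|>s/4)^2\qquad(n\ge3).
\end{equation}

The first application covers the Student laws and the spherically symmetric nonnormal stable laws. It does not require $f$ to be symmetric.

\begin{theorem}\label{thm:poly}
Let $n\ge2$ and $f(x)\asymp(1+|x|)^{-p-\alpha}$ with $\alpha>0$. Pitman's estimator has finite risk if and only if $(n-1)\alpha>2$. It is admissible if and only if $(n-1)\alpha\ge p+2$.
\end{theorem}

\begin{proof}
Suppose first that $n\le3$ or $\alpha<p$. Then Proposition~\ref{prop:upper} and \eqref{eq:median} give $\Pr(|Z|>s)=O(s^{-(n-1)\alpha})$. So the risk is finite when $(n-1)\alpha>2$. When $(n-1)\alpha\ge p+2$, admissibility follows from Proposition~\ref{prop:walks}(b) and Theorem~\ref{thm:SJ}.

In the remaining case $n\ge4$ and $\alpha\ge p$, so $(n-1)\alpha\ge p+2$. If $p=2$, then \eqref{eq:median} bounds the tail of $Z$ by $O(s^{-4})$. If $p=1$, Proposition~\ref{prop:upper} bounds it by $O(s^{-3}\log s)$. Admissibility follows as before.

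For the converse use Proposition~\ref{prop:lower}. If $(n-1)\alpha\le2$, the risk is infinite and any constant estimator dominates. If $2<(n-1)\alpha<p+2$, then $1/\Psi(t)\le C|t|^{2-(n-1)\alpha}$ is integrable near the origin, and Theorem~\ref{thm:fourier} applies.
\end{proof}

For densities with finite variance, two is the only exceptional sample size. The case $n\ge3$ below is a quick consequence of earlier work and is included for completeness.

\begin{theorem}\label{thm:iid}
Let $f$ be any density with finite variance.
\begin{enumerate}
\item[(a)] If $n\ne2$, Pitman's estimator is admissible.
\item[(b)] If $n=2$ and $f(x)=f(-x)$, Pitman's estimator is $(X_1+X_2)/2$. It is admissible if and only if the random walk with step density proportional to $|x|^2f(x)$ is recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $n=1$ apply Theorem~\ref{thm:main}. For $n\ge3$, \eqref{eq:median} gives $\Pr(|Z|>s)=O(s^{-4})$, so Theorem~\ref{thm:SJ} applies.

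(b) Take $Y=e_1-e_2$ and $\eps=(e_1+e_2)/2$. The map $(e_1,e_2)\mapsto(-e_2,-e_1)$ shows that $\eps$ is conditionally symmetric given $Y$. Let $\zeta$ be the shorter and $\xi$ the longer of $e_1,e_2$. Then
\[
Y=\pm(\xi-\zeta),\qquad\eps=\zeta\pm Y/2 .
\]
Since $|\zeta||\xi|=|e_1||e_2|$, the variables $|\zeta|^2$, $|\zeta||\xi|$ and $|\zeta||Y|$ have finite second moments. The function $G_t(x)=x\sin(t\cdot x)$ is even and satisfies
\[
|G_t(x+z)-G_t(x)|\le2|t||z|(|x|+|z|).
\]
Write $\|\cdot\|_2$ for the root mean square. It follows that $G_t(\eps)-G_t(Y/2)$, $G_t(Y/2)-G_t(\xi/2)$ and $G_t(\zeta/2)$ all have norm $O(|t|)$. Put
\[
\Gamma(t)=\int|x|^2(1-\cos t\cdot x)f(x)\,dx .
\]
Then $\|G_t(\xi/2)\|_2^2+\|G_t(\zeta/2)\|_2^2=2\|G_t(e_1/2)\|_2^2=\Gamma(t)/4$. Also $b_Y(t)=i\E[G_t(\eps)\mid Y]$. Therefore
\[
\Psi(t)^{1/2}=\|G_t(Y/2)\|_2+O(|t|)=\tfrac12\Gamma(t)^{1/2}+O(|t|).
\]
By \eqref{eq:psi2}, $\Gamma\le C\Psi$ near the origin. Now $\Gamma$ is a multiple of $\lambda_K$ for the walk $K$ in the statement. If $K$ is transient, Theorem~\ref{thm:fourier} gives inadmissibility.

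Next let $\zeta'$ be the copy of $\zeta$ that accompanies $\eps'$. Then $Z/2$ differs from one of $0,\pm Y/2$ by $(\zeta-\zeta')/2$. Hence $\|G_t(Z/2)\|_2\le\|G_t(Y/2)\|_2+O(|t|)$. Since $\Gamma(t)\ge c|t|^2$ near the origin, we have there
\[
\lambda_S(t)\le C|t|^2+C\|G_t(Z/2)\|_2^2\le C\Gamma(t).
\]
If $K$ is recurrent then so is $S$, and Theorem~\ref{thm:SJ} applies.
\end{proof}

Heavy tails can also come from a random design.

\begin{theorem}\label{thm:ols}
Suppose we observe an $n\times p$ matrix $D$ and the vector $D\theta+e$, where $n\ge p$ and all entries of $D$ and $e$ are independent standard normal variables. The least squares estimator of $\theta$ is admissible if and only if $n\ge2p+1$. For $p=2$ and $n=4$ it has finite risk and is inadmissible.
\end{theorem}

\begin{proof}
Let $X$ be the least squares estimator, and let $Y$ consist of $D$ and the residuals. Given $Y$, the error is centered normal with $\Sigma_Y=(D^\top D)^{-1}$. Each diagonal entry of $\Sigma_Y$ is the reciprocal of a $\chi^2_j$ variable, where $j=n-p+1$. Thus $\Pr(\sigma>s)\asymp s^{-j}$ for $s\ge1$, and the risk is finite exactly when $j\ge3$. For large $r$, both $H(r)$ and $\E[\sigma^4;\sigma\le r]$ are of order $r$, $\log r$ or $1$, according as $j=3$, $j=4$ or $j\ge5$. By rotational invariance,
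\[
\E[\,|\Sigma_Yv|^2;\sigma\le r]=p^{-1}\E[\tr\Sigma_Y^2;\sigma\le r]\ge p^{-2}\E[\sigma^4;\sigma\le r].
\]
So Assumption~\ref{ass:regular} holds when $j\ge3$. Condition \eqref{eq:test} then holds exactly when $j\ge p+2$. Apply Theorem~\ref{thm:regular}.
\end{proof}

\appendix

\section{Preliminaries}\label{app:prelim}

Fix $\varphi\in\varPhi$ and a prior $u(\theta)\,d\theta$ in $\F$. The formal Bayes estimator is
\[
\hat\varphi(x,y)=\frac{\E[u(x-\eps)\varphi(x-\eps)\mid Y=y]}{\E[u(x-\eps)\mid Y=y]} .
\]
Put $\Delta(x)=\varphi(x-\eps)-\hat\varphi(x,Y)$ and $A=1+\sigma+|\eps|$. For every $x$,
\begin{equation}\label{eq:Delta}
|\Delta(x)|\le CA\qquad\text{and}\qquad\E[u(x-\eps)\Delta(x)\mid Y]=0 .
\end{equation}
The risk of $\hat\varphi$ is $\E|\Delta(\theta+\eps)|^2$, which is bounded in $\theta$.

By convexity we may ignore randomized estimators. Suppose the risk of $\hat\varphi+\gamma$ nowhere exceeds that of $\hat\varphi$, and define
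\[
k(\theta)=\E|\gamma(\theta+\eps,Y)|^2 .
\]
By the triangle inequality $k$ is bounded. Expanding the square gives
\begin{equation}\label{eq:dom}
k(\theta)\le2\E[\gamma(\theta+\eps,Y)\cdot\Delta(\theta+\eps)] .
\end{equation}
To prove admissibility it suffices to show that $k=0$ almost everywhere. In that case $\E\int|\gamma(x,Y)|^2dx=\int k=0$. Since $\eps$ has conditional densities, $k$ then vanishes everywhere and the two risks agree. Note also that $\hat\varphi+\gamma/2$ improves on $\hat\varphi$ by at least $k/4$. So almost admissibility implies admissibility.

The next lemma brings in the step of Eaton's chain. It plays the role of the bound on the integrated risk difference in \cite{Eaton01,SJ}.

\begin{lemma}\label{lem:key}
There is a constant $C$ such that, for every integrable $g\ge0$,
\begin{equation}\label{eq:key}
\int gk\le C\,\E\int A\,|\gamma(x,Y)|\,|g(x-\eps)-g(x-\eps')|\,dx .
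\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:dom} by $gu$, integrate, and substitute $x=\theta+\eps$. This gives
\[
\int gk\le C\,\E\int g(x-\eps)\,u(x-\eps)\,\gamma(x,Y)\cdot\Delta(x)\,dx .
\]
If $g(x-\eps)$ is replaced by $g(x-\eps')$, the right side becomes zero, by \eqref{eq:Delta} and conditional independence. Both integrals converge absolutely, since each is dominated by $C(\E A^2)^{1/2}\int g\sqrt k$. Subtract them and use $|\Delta|\le CA$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We keep the notation of Appendix~\ref{app:prelim}. We test \eqref{eq:key} with cutoff functions and derive a differential inequality, in the manner of nonexistence proofs for semilinear inequalities \cite{MP}.

\subsection{Preliminary results}

For $r\ge1$ put
\[
g_r(\theta)=\min\{1,(2-|\theta|/r)_+\},\qquad w_r(\theta)=\min\{(|\theta|/r)^{1/2},(|\theta|/r)^{-2}\}.
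\]
Then
\begin{equation}\label{eq:weight}
\int\frac{g_r^2}{w_r}\le Cr^p,\qquad\int\frac{|g_r(\theta+z)-g_r(\theta)|^2}{w_r(\theta)}\,d\theta\le Cr^{p-2}|z|^2\quad(z\in\R^p).
\end{equation}
To check this, scale to $r=1$ and use $1/w_1\le|\theta|^{-1/2}+|\theta|^2$. The first bound is then clear. If $|z|\le1$, the numerator in the second integral is at most $|z|^2$ and vanishes for $|\theta|>3$. If $|z|>1$, it is at most $1$ and vanishes outside two balls of radius $2$, on which $|\theta|\le3|z|$.

Let $W=1+\sigma+|\eps|+|\eps'|$, and define
\[
J(r)=\int_{|\theta|\le r}k,\qquad\kappa(r)=r^{p-2}H(r),\qquad\tau(\rho)=\E[W^2;W>\rho].
\]

\begin{proposition}\label{prop:cacc}
For $1\le r\le\rho$,
\begin{equation}\label{eq:cacc}
J(r)\le Cr^p\tau(\rho)+C\Big(\kappa(r)\int_{|\theta|\le3\rho}w_rk\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $G=\int g_rk$ and $Q=\int_{|\theta|\le3\rho}w_rk$. Apply \eqref{eq:key} with $g=g_r$, and split the expectation over the events
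\[
E_1=\{W>\rho\},\quad E_2=\{W\le\rho,\ \sigma>r\},\quad E_3=\{W\le\rho,\ \sigma\le r\}.
\]
On $E_1$ and $E_2$, bound the difference of the two cutoffs by their sum and change variables in each term. By the Cauchy--Schwarz inequality, $E_j$ contributes at most
\[
2\,\E[W^2;E_j]^{1/2}\int g_r\sqrt k .
\]
For $E_1$ use $\int g_r\sqrt k\le C(r^pG)^{1/2}$. For $E_2$ use $\int g_r\sqrt k\le C(r^pQ)^{1/2}$, which follows from \eqref{eq:weight}, together with
\[
\E[W^2;\sigma>r]\le C\E[\sigma^2;\sigma>r]\le CH(r)/r^2 .
\]
The two contributions are thus at most $C(r^p\tau(\rho)G)^{1/2}$ and $C(\kappa(r)Q)^{1/2}$.

On $E_3$ substitute $\theta=x-\eps'$. The integrand vanishes unless $|\theta|\le2r+\rho\le3\rho$. By the Cauchy--Schwarz inequality and \eqref{eq:weight}, the integral over $\theta$ is at most
\[
Cr^{p/2-1}A\,|\eps-\eps'|\,B,\qquad\text{where}\quad B^2=\int_{|\theta|\le3\rho}w_r(\theta)|\gamma(\theta+\eps',Y)|^2\,d\theta .
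\]
The variable $B$ depends only on $(Y,\eps')$, and $\E B^2=Q$. We may therefore average over $\eps$ first, which is why no fourth moment appears:
\[
\E[A|\eps-\eps'|\mid Y,\eps']\le(1+2\sigma)(\sigma^2+|\eps'|^2)^{1/2}.
\]
A further use of the Cauchy--Schwarz inequality bounds the contribution of $E_3$ by
\[
Cr^{p/2-1}\E[(1+2\sigma)^2\sigma^2;\sigma\le r]^{1/2}Q^{1/2}\le C(\kappa(r)Q)^{1/2}.
\]
Here we used $\E\sigma^2\le CH(1)\le CH(r)$. Altogether $G\le C(r^p\tau(\rho)G)^{1/2}+C(\kappa(r)Q)^{1/2}$. Since $J(r)\le G<\infty$, this implies \eqref{eq:cacc}.
\end{proof}

\begin{proposition}\label{prop:start}
Under the hypotheses of Theorem~\ref{thm:main}, $\int_1^\infty J(r)r^{-3}\,dr<\infty$.
\end{proposition}

\begin{proof}
If $p=1$, then $J(r)\le Cr$ because $k$ is bounded.

Let $p=2$ and let $Y$ be constant. Take $r\ge\max(1,\sigma)$ and any disc $D$ of radius $2r$. Let $D'$ be the concentric disc of radius $4r$. Since $\Pr(|\eps|\le2\sigma)\ge3/4$,
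\[
\tfrac34\int_D|\gamma|^2\le\int_{D'}k\le Cr^2,\qquad\text{so}\qquad\int_D|\gamma|\le Cr^2 .
\]
The function $|g_r(x-\eps)-g_r(x-\eps')|$ is at most $|Z|/r$ and vanishes outside two such discs. So \eqref{eq:key} gives $J(r)\le Cr\E[A|Z|]\le Cr$.

Finally, let $p=2$ and assume the second alternative in Assumption~\ref{ass:plane}, with $\delta\le1$. Then $H(r)\le Cr^{2-\delta}$. Choose $\rho=r\exp(r^{\delta/2})$. Since $k$ is bounded,
\[
\int_{|\theta|\le3\rho}w_rk\le Cr^2\{1+\log(3\rho/r)\}\le Cr^{2+\delta/2}.
\]
Hence \eqref{eq:cacc} gives $J(r)/r^2\le C\tau(\exp(r^{\delta/2}))+Cr^{-\delta/4}$. It remains to note that
\[
\int_1^\infty\tau(\exp(r^{\delta/2}))\,\frac{dr}r=\frac2\delta\,\E[W^2\log\log W;\ W>e]<\infty,
\]
by \eqref{eq:loglog} and $\E\sigma^{2+\delta}<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $k$ is not almost everywhere zero. We show that \eqref{eq:test} fails. For $r\ge1$ define
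\begin{gather*}
I(r)=\int_{|\theta|\le r}w_rk,\qquad N(r)=\int_{|\theta|>r}w_rk,\\
M(r)=J(r)+N(r),\qquad L(r)=J(r)-I(r).
\end{gather*}
By Fubini's theorem and Proposition~\ref{prop:start},
\[
m(r):=\frac{M(r)}{r^2}=\int\frac{k(\theta)\,d\theta}{\max(r,|\theta|)^2}=2\int_r^\infty\frac{J(s)}{s^3}\,ds
\]
is finite and positive, and it tends to zero. Differentiation gives
\begin{equation}\label{eq:derivs}
m'=-2J/r^3,\qquad M'=2N/r,\qquad L'=I/(2r).
\end{equation}
Letting $\rho\to\infty$ in \eqref{eq:cacc}, we obtain
\begin{equation}\label{eq:J2}
J^2\le C\kappa\,(I+N)\le C\kappa M .
\end{equation}
Thus $-(\sqrt m)'=J/(r^2\sqrt M)\le C\sqrt\kappa/r^2$. Integrating from $r$ to infinity shows that $M\le C\kappa^*$, where
\[
\kappa^*(r)=\kappa(r)+\Big(\int_1^\infty\sqrt{\kappa(rs)}\,\frac{ds}{s^2}\Big)^2 .
\]
Together with \eqref{eq:J2} this yields
\[
M^2\le2J^2+2NM\le C\kappa^*(I+N).
\]
Choose $r_0\ge1$ with $L(r_0)>0$. Since $L\le M$, \eqref{eq:derivs} gives
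\begin{equation}\label{eq:finite}
\int_{r_0}^\infty\frac{dr}{r\kappa^*(r)}\le C\int_{r_0}^\infty\frac{I+N}{rM^2}\,dr\le C\int_{r_0}^\infty\Big(\frac{2L'}{L^2}+\frac{M'}{2M^2}\Big)dr<\infty .
\end{equation}

If $p=1$, then $\kappa(rs)\le s\kappa(r)$ for $s\ge1$, so $\kappa^*\le5\kappa$. Then \eqref{eq:finite} contradicts \eqref{eq:test}.

If $p=2$, then $\kappa=H$ is nondecreasing, and $H(r)\le Cr^{2-\delta}$ for some $\delta\in(0,1]$. Splitting the integral at $s=r^{2/\delta}$ gives
\[
\int_1^\infty\sqrt{H(rs)}\,\frac{ds}{s^2}\le\sqrt{H(r^{1+2/\delta})}+Cr^{-\delta/2}.
\]
So $\kappa^*(r)\le CH(r^{1+2/\delta})$. After the substitution $r\mapsto r^{1+2/\delta}$, \eqref{eq:finite} again contradicts \eqref{eq:test}. \qed

\section{Proofs of the converse theorems}\label{app:converse}

\subsection{Proof of Theorem~\ref{thm:fourier}}

We solve the linear part of the risk inequality by Fourier inversion. The quadratic part is then absorbed by a contraction, as in the small-data theory of semilinear equations \cite{Fujita}.

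Write $\hat h(t)=\int e^{-it\cdot x}h(x)\,dx$, $B=\{|t|\le r\}$ and $I=(2\pi)^{-p}\int_Bdt/\Psi(t)$. Let $\mathcal H$ be the Banach space of real $h\in L^1(\R^p)$ whose transform vanishes outside $B$. We always use the continuous version of $h$. For $h\in\mathcal H$ put
\[
\gamma_h(x,y)=-(2\pi)^{-p}\int_Be^{it\cdot x}\,\frac{\overline{b_y(t)}}{\Psi(t)}\,\hat h(t)\,dt,\qquad k_h(\theta)=\E|\gamma_h(\theta+\eps,Y)|^2 .
\]
The integral converges absolutely because $|b_Y|\le\sigma$. It is real because $b_y(-t)=\overline{b_y(t)}$. By Fubini's theorem, $\E[\eps\cdot\gamma_h(\theta+\eps,Y)]=-h(\theta)$. Hence
\begin{equation}\label{eq:diff}
\E|\eps+\gamma_h(\theta+\eps,Y)|^2-\E|\eps|^2=k_h(\theta)-2h(\theta).
\end{equation}
By Plancherel's theorem,
\[
\|k_h\|_1=\E\int|\gamma_h(x,Y)|^2dx=(2\pi)^{-p}\int_B\frac{|\hat h|^2}\Psi\le I\|h\|_1^2 .
\]
Since $\gamma_h$ is linear in $h$, the Cauchy--Schwarz inequality then gives
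\begin{equation}\label{eq:lip}
\|k_{h_1}-k_{h_2}\|_1\le I\,\|h_1-h_2\|_1\|h_1+h_2\|_1 .
\end{equation}

The function $k_h$ need not lie in $\mathcal H$, so we majorize it. Take a Schwartz function $\psi$ with $\hat\psi=1$ on $B$. Then $\gamma_h(\cdot,y)=\psi*\gamma_h(\cdot,y)$. So $|\gamma_h|^2\le\|\psi\|_1\,|\psi|*|\gamma_h|^2$, and hence $k_h\le\|\psi\|_1\,|\psi|*k_h$. Next take a nonzero real Schwartz function $\chi$ with $\hat\chi$ supported in $B/2$, and set
\[
K=C_1\,\chi^2*(1+|\cdot|)^{-p-1}.
\]
Then $K\in\mathcal H$, $K$ is bounded, and $K(x)\ge cC_1(1+|x|)^{-p-1}$. For $C_1$ large enough we have $K\ge\|\psi\|_1|\psi|$. Thus $k_h\le K*k_h$ everywhere, for every $h\in\mathcal H$.

Let $\beta=1/(4I\|K\|_1)$ and consider the map
\[
h\longmapsto K*k_h+\frac{\beta}{2\|K\|_1}K
\]
on the closed ball of radius $\beta$ in $\mathcal H$. The image has norm at most $\beta/4+\beta/2$. By \eqref{eq:lip} the map has Lipschitz constant at most $1/2$. It therefore has a fixed point $h$. The fixed point equation holds everywhere, since both sides are continuous. So $h>K*k_h\ge k_h\ge0$ everywhere, and \eqref{eq:diff} is negative for every $\theta$. \qed

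\subsection{Proof of Theorem~\ref{thm:law}}

If $T$ is recurrent, apply Theorem~\ref{thm:main}. Suppose $T$ is transient. Let $\sigma\sim\Lambda$, let $V$ be independent of $\sigma$ and uniform on $\{1\le|v|\le2\}$, and put $Y=(\sigma,V)$. For a constant $\eta\in(0,1/2]$, set
\[
a=\eta\min(\sigma,1),\qquad s=(\sigma^2-pa^2)^{1/2},\qquad\eps=s\xi V+aU .
\]
Given $Y$, the variables $U$ and $\xi$ are independent, $U$ is standard normal, and $\xi$ equals $1$ or $-1$ with probability $1/(2|V|^2)$ each and $0$ otherwise. Assumption~\ref{ass:model} holds and $\E[|\eps|^2\mid Y]=\sigma^2$. Also $\E[|\eps|^q\mid Y]\le C_q\sigma^q$ for every $q>0$, so \eqref{eq:loglog} holds in case (b).

The conditional characteristic function of $\eps$ is
\[
\{1-|V|^{-2}(1-\cos(sV\cdot t))\}\,e^{-a^2|t|^2/2}.
\]
Differentiating it gives, for $|t|\le1$,
\[
e^{1/2}|b_Y(t)|\ge\tfrac12s|\sin(sV\cdot t)|-a^2|t| .
\]
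Now $\sigma^2/2\le s^2\le\sigma^2$, and $\E\sin^2(V\cdot z)\asymp\min(|z|^2,1)$ for $z\in\R^p$. Moreover $a^4|t|^2\le\eta^4\sigma^2\min(\sigma^2|t|^2,1)$. By Minkowski's inequality,
\[
e^{1/2}\Psi(t)^{1/2}\ge(c-\eta^2)\,|t|\,H(1/|t|)^{1/2},
\]
where $c$ does not depend on $\eta$. For small $\eta$, Proposition~\ref{prop:walks}(a) gives $\Psi\ge c\lambda_T$ on the unit ball. Theorems~\ref{thm:CF} and~\ref{thm:fourier} show that $X$ is inadmissible. \qed

\subsection{Proof of Theorem~\ref{thm:regular}}

Since $|\Sigma_Yv|\le\sigma^2$, Assumption~\ref{ass:regular} gives $\E[\sigma^4;\sigma\le r]\ge H(r)/C_0$. The function $H$ is locally Lipschitz, and for almost all large $r$,
\[
rH'(r)=2r^2\E[\sigma^2;\sigma>r]\le2(1-1/C_0)H(r).
\]
Thus $\E[\sigma^2;\sigma>r]\le H(r)/r^2\le Cr^{-2/C_0}$, and $\E\sigma^{2+\delta}<\infty$ for some $\delta\in(0,1]$. The bound on conditional third moments gives $\E|\eps|^{2+\delta}<\infty$. So Assumption~\ref{ass:plane} holds. By Theorem~\ref{thm:main}, recurrence implies strong admissibility, which implies that $X$ is admissible.

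For the converse let $r=\eta/|t|$, with $\eta<1$ fixed and $t$ small. On $\{\sigma\le r\}$ the right side of \eqref{eq:taylor} is at most $C_0\eta|t|\sigma^2$. Hence
\[
\Psi(t)^{1/2}\ge(C_0^{-1/2}-C_0\eta)\,|t|\,H(r)^{1/2}.
\]
Also $H(r)\ge\eta^2H(1/|t|)$. For small $\eta$ we get $\Psi\ge c\lambda_T$ near the origin. If $T$ is transient, Theorem~\ref{thm:fourier} applies. \qed

\section{Proof of Theorem~\ref{thm:loglog}}\label{app:loglog}

Choose $b\in(a,1)$ and $0<d<(1-b)/2$. For a large constant $s_0$, let $Y\in\R^2$ have density
\[
\frac{c_0}{|y|^2\log|y|\,(\log\log|y|)^{1+b}},\qquad|y|\ge s_0 .
\]
Then $\Pr(|Y|\ge s)=2\pi c_0b^{-1}(\log\log s)^{-b}$ for $s\ge s_0$. Put $\eps=\xi Y+U$. Given $Y$, the variables $U$ and $\xi$ are independent, $U$ is uniform on the unit disc, and $\xi$ equals $1$ or $-1$ with probability $1/(2|Y|^2)$ each and $0$ otherwise. Assumption~\ref{ass:model} holds with $\sigma^2=3/2$. The moment in the theorem is at most $C\E(\log\log|Y|)^a$, which is finite because $a<b$.

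Let $\ell(y)=(\log|y|)^d$. Take $s_0$ so large that $1\le\ell(y)\le|y|/4$ for $|y|\ge s_0$. Consider the estimator
\[
X-\tfrac12Y\,\mathbf 1\{|X-Y|\le\ell(Y)\}.
\]
Its risk minus the risk of $X$ is
\begin{equation}\label{eq:llrisk}
\E\big[(\tfrac14|Y|^2-Y\cdot\eps)\,\mathbf 1\{|\theta+\eps-Y|\le\ell(Y)\}\big].
\end{equation}

On $\{\xi=1\}$ the first factor is at most $-|Y|^2/2$, and the indicator equals one whenever $\ell(Y)\ge1+|\theta|$. So this event contributes at most
\begin{equation}\label{eq:gain}
-\tfrac14\Pr(\ell(Y)\ge1+|\theta|)<0 .
\end{equation}

On $\{\xi\ne1\}$ the first factor is at most $2|Y|^2$. The indicator vanishes unless $|\theta-jY|\le\ell(Y)+1$ for $j=1$ or $j=2$, which forces $|Y|/2\le|\theta|\le3|Y|$. If $|\theta|<s_0/2$ this cannot happen, and \eqref{eq:llrisk} is negative.

Suppose $|\theta|\ge s_0/2$. Then the relevant values of $Y$ lie in two discs of radius $C(\log|\theta|)^d$. At those values, $|y|^2$ times the density is at most $Cc_0/\log|\theta|$. So $\{\xi\ne1\}$ contributes at most $Cc_0(\log|\theta|)^{2d-1}$, where $C$ does not depend on $s_0$. On the other hand, \eqref{eq:gain} equals
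\[
-\tfrac12\pi c_0b^{-1}d^{\,b}\{\log(1+|\theta|)\}^{-b}.
\]
Since $b<1-2d$, the sum is negative for all $|\theta|\ge s_0/2$ once $s_0$ is large enough. \qed

\section{Polynomial tails}\label{app:poly}

This appendix supplies the two estimates used for Theorem~\ref{thm:poly}. Assume $n\ge2$ and $f(x)\asymp(1+|x|)^{-p-\alpha}$.

\subsection{The tail of Eaton's step}

For $s\ge2$, let $\omega(s)$ be $s^{-\alpha}$, $s^{-p}\log s$ or $s^{-(p+\alpha)/2}$, according as $\alpha<p$, $\alpha=p$ or $\alpha>p$.

\begin{proposition}\label{prop:upper}
For $s\ge2$, $\Pr(|Z|>s)\le Cs^{-\alpha}\omega(s)^{n-2}$. If $p=\alpha=1$ and $n=4$, the bound improves to $Cs^{-3}\log s$.
\end{proposition}

\begin{proof}
For $x=(x_1,\dots,x_n)$ write $F(x)=\prod_if(x_i)$. Let $x+z$ denote the translation of every $x_i$ by $z$, and put $m(x)=\int F(x+z)\,dz$. Then $Z$ has density
\[
q(z)=\int\frac{F(x)F(x+z)}{m(x)}\,dx .
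\]
Let $j$ minimize $|x_j|$. If $|z+x_j|\le1$, then $1+|x_i+z|\le2(1+|x_i|)$ for every $i$. Integrating over these $z$ gives $m(x)\ge cF(x)/f(x_j)$. Since $m$ is translation invariant, we also have $m(x)\ge cF(x+z)/f(x_l+z)$ for some $l$. Therefore
\begin{equation}\label{eq:min}
q(z)\le C\sum_{j,l}\int\min\{f(x_j)F(x+z),\ f(x_l+z)F(x)\}\,dx .
\end{equation}
Let $s=|z|\ge2$. Every $v\in\R^p$ satisfies $|v|\ge s/2$ or $|v+z|\ge s/2$. Splitting the integrals accordingly gives
\begin{gather*}
\int\sqrt{f(v)f(v+z)}\,dv\le C\omega(s),\qquad\int f(v)f(v+z)\,dv\le Cs^{-p-\alpha},\\
\int f(v)\sqrt{f(v\pm z)}\,dv\le Cs^{-(p+\alpha)/2}.
\end{gather*}
Bound each minimum in \eqref{eq:min} by the geometric mean, so that the integrals factor. A term with $j\ne l$ is at most $Cs^{-p-\alpha}\omega(s)^{n-2}$. A term with $j=l$ is at most $Cs^{-p-\alpha}\omega(s)^{n-1}$. Integration over $z$ proves the first claim.

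If $p=\alpha=1$, the same splitting shows that for all $A,B>0$,
\[
\int\min\{Af(v),Bf(v+z)\}\,dv\le C\int\min\{Av^{-2},Bs^{-2}\}\,dv+C\int\min\{As^{-2},Bv^{-2}\}\,dv .
\]
The right side is at most $C\sqrt{AB}/s$. In each term of \eqref{eq:min}, apply this first to a variable $x_i$ with $i\notin\{j,l\}$, and then integrate the others as before. One factor $\omega(s)$ is replaced by $1/s$. For $n=4$ this gives $q(z)\le Cs^{-4}\log s$.
\end{proof}

\subsection{Widely spread samples}

\begin{proposition}\label{prop:lower}
If $(n-1)\alpha\le2$, Pitman's estimator has infinite risk. If $(n-1)\alpha>2$, then $\Psi(t)\ge c|t|^{(n-1)\alpha-2}$ for small $t$.
\end{proposition}

\begin{proof}
Fix a unit vector $v$ and $s\ge2$. The constants below depend on neither. Consider the event
\[
E=\{\,|X_i-X_1-3(i-1)sv|\le s\text{ for }2\le i\le n\,\},
\]
which is determined by $Y$. It occurs if $|e_1|\le1$ and $|e_i-3(i-1)sv|\le s/2$ for all $i\ge2$. So $\Pr(E)\ge cs^{-(n-1)\alpha}$.

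On $E$ the distances between observations lie in $[s,3ns]$. Put $h=s^{-(n-1)(p+\alpha)}$. Each $\theta$ is at distance at least $s/2$ from all observations but one. Hence the likelihood is at most $Ch\sum_if(X_i-\theta)$. It is at least $ch$ on the unit ball about each $X_i$. The integral of the likelihood is therefore comparable to $h$, and the unit balls about $X_1$ and $X_2$ each have posterior probability at least $c$. Since $v\cdot(X_2-X_1)\ge2s$, we obtain
\begin{equation}\label{eq:spread}
v^\top\Sigma_Yv\ge cs^2\quad\text{on }E .
\end{equation}
If $(n-1)\alpha\le2$, then $s^2\Pr(\sigma^2\ge cs^2)$ does not tend to zero, so $\E\sigma^2=\infty$.

Suppose $(n-1)\alpha>2$, so that $n(p+\alpha)>p+3$. On $E$, the posterior density at points with $|\theta-X_1|\ge6ns$ is at most $Ch^{-1}|\theta-X_1|^{-n(p+\alpha)}$. The posterior third moment about $X_1$ is thus at most $Cs^3$, and so $\E[|\eps|^3\mid Y]\le Cs^3$ on $E$. Take $t=\eta v/s$ with $\eta$ small and fixed. By \eqref{eq:taylor} and \eqref{eq:spread},
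\[
|b_Y(t)|\ge c\eta s-C\eta^2s\ge cs\quad\text{on }E .
\]
Hence $\Psi(t)\ge cs^2\Pr(E)\ge c|t|^{(n-1)\alpha-2}$ whenever $0<|t|\le\eta/2$.
\end{proof}

\end{document}
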